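\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZF}{\ensuremath{\mathbf{ZF}}}
\newcommand{\DC}{\ensuremath{\mathbf{DC}}}
\newcommand{\DCR}{\ensuremath{\mathbf{DC}_{\mathbb{R}}}}
\newcommand{\ZFDC}{\ensuremath{\mathbf{ZFDC}}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\set}[2]{\{#1 \mid #2\}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Minimal invariant sets in separable Banach spaces]
{Minimal invariant sets in separable Banach spaces, one ball at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{minimal invariant sets, fixed point property, Dependent Choices,
Brouwer reduction theorem}

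\subjclass[2020]{47H10, 03E25, 54H25}

\begin{abstract}
Gregoriades proved, from $\ZF$ and Dependent Choices, that every
Borel-measurable self-map of a non-empty convex weakly compact set in a
separable Banach space has a minimal invariant set of the same kind. We give a
proof of a few lines, which replaces all the descriptive set theory by a
classical recursion of Brouwer and applies to arbitrary self-maps. We also
determine exactly how much choice this stronger statement requires.
\end{abstract}

\maketitle

\subsection*{Introduction.}
Let $F$ be a non-empty convex weakly compact subset of a Banach space $\X$ and
let $T\colon F\to F$ be a function. Call $K\subseteq F$ \emph{$T$-invariant}
when $T[K]\subseteq K$, and put
\[
\PP=\set{K\subseteq F}{K\text{ is non-empty, convex, weakly compact and
$T$-invariant}}.
\]
By a \emph{minimal invariant set} we mean a member of $\PP$ that properly
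contains no other member. Many fixed point theorems for non-expansive mappings
are proved by taking such a set from Zorn's Lemma and showing that it consists
of one point. Under the hypothesis of normal structure, fixed points can also be
reached without Zorn's Lemma, cf.\ \cite{fuchssteiner} and \cite{kirk}.

Gregoriades \cite[Theorem 8]{gregoriades} showed that for separable $\X$ and
Borel-measurable $T$ a minimal invariant set can be obtained in $\ZFDC$, that
is, in Zermelo--Fraenkel set theory $\ZF$ with the following axiom of
\emph{Dependent Choices}.
\begin{quote}
$(\DC)$ If $R$ is a relation on a set $A$ such that
$(\forall a\in A)(\exists b\in A)\,R(a,b)$, then every $a_0\in A$ is the first
term of a sequence $(a_n)_{n\in\om}$ with $R(a_n,a_{n+1})$ for all $n$.
\end{quote}
The main work in \cite{gregoriades} goes into showing that $\PP$ is coanalytic
in the Effros--Borel space, and this is done twice. The first argument uses the
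Eberlein--\v{S}mulian Theorem and effective results of Debs and Kleene. The
second, due to the referee of that article, uses well-founded trees, basic
sequences and Rosenthal's $\ell_1$ Theorem. The minimal set then comes from
Kondo's Uniformization Theorem and Zermelo's Fixed Point Theorem, or
alternatively from Shoenfield's Absoluteness Theorem.

Our aim is to prove the theorem with none of these tools. Uniformization serves
to choose a smaller set below \emph{every} member of $\PP$, so that one can
descend transfinitely. However, if one closed set is strictly smaller than
another, then one of countably many balls witnesses this. It is therefore enough
to make one choice for each ball. The complexity of $\PP$ becomes irrelevant,
and so does the measurability of $T$, cf.\ Theorem~\ref{theorem main}.

This recursion is not ours. It is the usual proof of Brouwer's reduction theorem
on irreducible closed sets in second countable spaces, cf.\
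\cite[Chapter I]{whyburn}. We write it out in full, using the norm topology for
the countable base and the weak topology for compactness. Within fixed point
theory the closest earlier work seems to be that of B\"uber and Kirk
\cite{buber-kirk-1,buber-kirk-2}. As we recall it, they obtain minimal invariant
sets in separable settings without Zorn's Lemma. We have not been able to
consult these two papers, and we claim no priority over them. The point made
here is that this elementary argument yields the whole of the theorem of
\cite{gregoriades}, in the same axiomatic theory.

The last part of the article is not needed for the proof. It shows that the one
appeal to $\DC$ cannot be removed in general, and that it can be removed when
$T$ is continuous.

\subsection*{The two topologies.}
From now on $\X$ is separable. We may take the scalars to be real, as this does
not affect the weak topology. Fix a norm dense sequence $(d_i)_{i\in\om}$ and an
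enumeration $(U_n)_{n\in\om}$ of the open balls with centre some $d_i$ and
positive rational radius. These balls form a base for the norm topology.
Compactness is meant in the sense of open covers.

The main proof uses a single fact about Banach spaces:
\begin{equation}\label{closed}
\text{every weakly compact subset of $\X$ is weakly closed, hence norm closed.}
\end{equation}
This holds because the weak topology is Hausdorff, by the case $p=\|\cdot\|$ of
the next theorem. We recall the well-known reason why no choice is involved,
cf.\ \cite[Section 2]{blackadar-farah}.

\begin{theorem}[Separable Hahn--Banach Theorem, in $\ZF$]\label{theorem HB}
If $p$ is a continuous sublinear functional on $\X$ and $z\in\X$, then some
$f\in\X^*$ satisfies $f\le p$ and $f(z)=p(z)$.
\end{theorem}

\begin{proof}
Start with $f(tz)=tp(z)$ on $\R z$ and apply the usual one-dimensional extension
step to $d_0,d_1,\dots$ in turn. If $d_i$ is outside the current domain $Y$,
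give it the least value that preserves $f\le p$, namely
$\sup_{y\in Y}(f(y)-p(y-d_i))$. This defines a bounded functional on a dense
subspace, which we extend by continuity.
\end{proof}

\subsection*{The main result.}
The theorem of Gregoriades is the case of Borel-measurable $T$ in the following
statement.

\begin{theorem}[$\ZFDC$]\label{theorem main}
Let $F$ be a non-empty convex weakly compact set in a separable Banach space
$\X$, and let $T\colon F\to F$ be any function. Then the family $\PP$ of all
non-empty, convex, weakly compact, $T$-invariant subsets of $F$ has a member
that is minimal under inclusion.
\end{theorem}

\begin{proof}
Using $\DC$ we choose $K_0\supseteq K_1\supseteq\cdots$ in $\PP$ as follows. Put
$K_0=F$. If some member of $\PP$ is contained in $K_n\setminus U_n$, let
$K_{n+1}$ be such a member. Otherwise let $K_{n+1}=K_n$.

Let $L=\bigcap_n K_n$. By \eqref{closed} the $K_n$ are weakly closed in the
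weakly compact set $F$. As they are non-empty and decreasing, $L$ is non-empty
and weakly compact. Convexity and $T$-invariance pass to intersections, so
$L\in\PP$.

Suppose that $L'\in\PP$ and $L'\subsetneq L$. By \eqref{closed} the set $L'$ is
norm closed, so some ball $U_n$ meets $L$ and misses $L'$. Then
$L'\subseteq K_n\setminus U_n$, so $K_{n+1}$ was chosen to miss $U_n$. This is
impossible, since $K_{n+1}$ contains $L$.
\end{proof}

\begin{remark}\label{remark reals}
Formally, $\DC$ is applied to the set $\om\times\PP$ with starting point
$(0,F)$, where $(n,K)$ is related to $(n+1,K')$ whenever the rule above allows
$K'$ to follow $K$ at step $n$. A norm closed set $K$ is determined by
$\set{n}{K\cap U_n=\emptyset}$, so $\om\times\PP$ injects into $\R$. Hence the
proof uses only $\DCR$, the restriction of $\DC$ to sets $A\subseteq\R$.
\end{remark}

\subsection*{The role of Dependent Choices.}
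We first show that Theorem~\ref{theorem main} cannot be proved with less choice
than was used above.

\begin{proposition}[$\ZF$]\label{proposition reversal}
The statement of Theorem~\ref{theorem main} is equivalent to $\DCR$.
\end{proposition}

\begin{proof}
One direction is Remark~\ref{remark reals}. For the other, suppose that $\DCR$
fails for $A$, $R$ and $a_0$. We may assume that $A\subseteq(0,1)$. Let $S$
consist of the empty sequence and all finite sequences $(a_0,\dots,a_k)$ in $A$
that start at $a_0$ and satisfy $R(a_i,a_{i+1})$ for $i<k$. Then $S$ is a tree
with no infinite branch, and every $s\in S$ has an extension $s\cat a\in S$.

Let $F=[0,1]^\om$, which is compact in $\ZF$. The affine homeomorphism
$(x_n)\mapsto(2^{-n}x_n)$ identifies $F$ with a norm compact, hence weakly
compact, convex subset of $\ell_2$. Every $x\in F$ has a longest initial segment
$s(x)$ that lies in $S$. Writing $\bar a$ for the constant sequence
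$(a,a,\dots)$, define
\[
T(x)=
\begin{cases}
s(x)\cat\bar 1 & \text{if } x=s(x)\cat\bar 0,\\
s(x)\cat\bar 0 & \text{otherwise.}
\end{cases}
\]
For $t\in S$ the set $F_t=\set{x\in F}{x\text{ extends }t}$ is convex and weakly
closed. It is also $T$-invariant, because $s(x)$ extends $t$ for all $x\in F_t$.

Now take any $L\in\PP$ and $x\in L$, and put $s=s(x)$. Since $0,1\notin A$, the
map $T$ interchanges $s\cat\bar 0$ and $s\cat\bar 1$. One of these points is
$T(x)$, so both belong to $L$. Take $a$ with $s\cat a\in S$. By convexity
$s\cat\bar a\in L$. Thus $L\cap F_{s\cat a}$ is a member of $\PP$, and it omits
the point $s\cat\bar 0$ of $L$. So no member of $\PP$ is minimal.
\end{proof}

\begin{remark}
If $\ZF$ is consistent, then it does not prove even the Borel-measurable case.
Here the Borel sets are understood as the least $\sigma$-algebra containing the
open sets. Indeed, in the Feferman--Levy model of $\ZF$ the set $\R$ is a
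countable union of countable sets, cf.\ \cite[Theorem 10.6]{jech}. In that model
$\DCR$ fails, since it would let us choose enumerations of these sets and so
enumerate $\R$. Moreover $[0,1]^\om$ is equinumerous with $\R$, so each of its
subsets is a countable union of countable sets and hence Borel. The map $T$ just
constructed is therefore Borel-measurable in that model.
\end{remark}

For non-expansive mappings, on the other hand, the choices can be made by an
explicit rule.

\begin{proposition}[$\ZF$]\label{proposition continuous}
The conclusion of Theorem~\ref{theorem main} holds whenever $T$ is norm
continuous.
\end{proposition}

\begin{proof}
We need two standard facts. First, a norm closed convex set $C$ is weakly
closed. To see this we may assume that $0\in C$. Given $z\notin C$, let $p$ be
the Minkowski functional of $\set{x}{\dist(x,C)\le\frac12\dist(z,C)}$. Then
$p\le1$ on $C$ and $p(z)>1$, so Theorem~\ref{theorem HB} separates $z$ from $C$.

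Second, every non-empty norm closed $C\subseteq\X$ has a canonical point $c(C)$.
Recursively, let $y_k$ be the first term of $(d_i)_{i\in\om}$ that satisfies
$\dist(y_k,C)<2^{-k}$ and, if $k>0$, also $\|y_k-y_{k-1}\|<2^{-(k-1)}$. Such a
term exists by density, and $c(C)=\lim_k y_k$ lies in $C$.

Let $G$ be the least family of maps $F\to F$ that contains the identity and is
closed under convex combinations and under $g\mapsto T\circ g$. All members of
$G$ are continuous. For $x\in F$ let $H(x)$ be the norm closure of
$\set{g(x)}{g\in G}$. This subset of $F$ is convex, it is $T$-invariant by
continuity, and it is weakly compact by the first fact. It lies inside every
member of $\PP$ that contains $x$, so it is the least such member. Since $U_n$
is open, for every $K\in\PP$ we have
\[
C_n(K):=\set{x\in K}{H(x)\cap U_n=\emptyset}
=K\cap\bigcap_{g\in G}g^{-1}[F\setminus U_n].
\]
This set is norm closed, and it is non-empty exactly when some member of $\PP$
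is contained in $K\setminus U_n$. In the proof of Theorem~\ref{theorem main} we
may therefore put $K_{n+1}=H(c(C_n(K_n)))$ if $C_n(K_n)\neq\emptyset$, and
$K_{n+1}=K_n$ otherwise. This is a definition by recursion, and the rest of that
proof uses no choice.
\end{proof}

\end{document}
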